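\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\re}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tF}{\tilde F}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp conditions for weighted empirical measures]{Sharp conditions for large deviations of weighted empirical measures in importance sampling}
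\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hult and Nyquist proved a Laplace principle for the weighted empirical measures of importance sampling when the weights have all exponential moments. We find the necessary and sufficient condition for their conclusion: either all these moments are finite, or the sampling distribution is discrete, where the weights are positive, with rapidly decaying masses. Much more survives for regular test functionals. For uniformly continuous ones all polynomial moments suffice, and this is one case of a scale of optimal conditions that ranges from no assumption to exponential moments. If the weights have moments only up to order $p$, then functionals of $d\ge2$ integrals obey the upper bound with the rate multiplied by $2p/(2p+d-2)$. This factor is optimal for every sampling distribution without atoms.
\end{abstract}

\maketitle

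\section{Introduction}

A stochastic simulation is useful only if the probability of a misleading output is small at an affordable sample size. In importance sampling the output is a weighted empirical measure, and the quantities of interest are functionals of it. Hult and Nyquist \cite{HN} proposed to measure performance by the rate function of a large deviation principle for this measure. Their main result \cite[Theorem 3.1]{HN} is a Laplace principle in the $\tau$-topology. It assumes a tightness condition and that the weights have exponential moments of all orders.

The moment assumption is severe, since likelihood ratios are themselves typically exponentials. A shift of a Gaussian mean already gives lognormal weights, and a sampling distribution with too light a tail gives weights with only finitely many moments. This paper determines what is true in such cases.

The assumption of all exponential moments is familiar from extensions of Sanov's theorem to unbounded test functions; see Eichelsbacher and Schmock \cite{ES}. Schied \cite{Schied}, and Wang, Wang and Wu \cite{WWW} for Wasserstein topologies, showed that it is necessary there if the rate function is to have compact level sets. L\'eonard and Najim \cite{LN} treated functions with some exponential moment, on a larger state space and with a singular term in the rate function.

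Without exponential moments, local principles remain available; see \cite[Section 6.1]{DZ} and, for recent work, \cite{Borovkov}. The difficulty is the upper bound on unbounded sets. For sums of random vectors, Mogul'ski\u{\i} \cite{Mog} proved it for closed sets in the plane with no assumption. Dinwoodie \cite{Din} showed that it can fail in $\R^3$, and also that it can hold without Cram\'er's condition. Slaby \cite{Slaby} had earlier given counterexamples with open sets.

We prove three results. Theorem \ref{thm:exact} characterizes the sampling distributions and weights for which the conclusion of \cite[Theorem 3.1]{HN} holds. In all other cases no Laplace principle holds, whatever the rate function. Theorem \ref{thm:scale} matches each modulus of continuity of the test functional with a moment condition under which the Laplace limit holds, with the rate function of \cite{HN}. For uniformly continuous functionals, exponential moments are replaced by polynomial ones. Theorem \ref{thm:factor} gives the exact worst-case loss in the exponent when only finitely many moments exist. The loss vanishes for $d\le 2$ and is positive for $d\ge3$, in agreement with \cite{Mog,Din}.

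Two classical tools are used in the upper bounds: Csisz\'ar's inequality for convex sets \cite{Csiszar}, and the approximation of convex bodies by polytopes due to Dudley \cite{Dudley} and Bronshtein and Ivanov \cite{BI}. Short proofs of both are included.

Section \ref{sec:background} fixes the setting. The theorems are stated in Section \ref{sec:main}, applied to performance analysis in Section \ref{sec:applications}, and proved in Section \ref{sec:proofs}.

\section{Background and motivation}\label{sec:background}

\subsection{Importance sampling}
Let $\calX$ be a Polish space, $F$ the distribution of interest and $\tF$ the sampling distribution. Let $f\ge0$ be an $F$-integrable importance function, and assume $F\ll\tF$ on $\{f>0\}$. Put $w=(dF/d\tF)\ind_{\{f>0\}}$ and
\[
W=wf:\calX\to[0,\infty),\qquad \int W\,d\tF=F(f)<\infty .
\]
Every non-negative $\tF$-integrable function $W$ arises in this way. Under $\Prob$ let $X_1,X_2,\dots$ be independent with law $\tF$. The weighted empirical measure is
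\[
\nu_n=\frac1n\sum_{i=1}^nW(X_i)\delta_{X_i}.
\]
It lies in the space $\M$ of finite measures on $\calX$. The $\tau$-topology and the $\sigma$-field $\calF_\M$ are generated by the maps $\nu\mapsto\nu(g)=\int g\,d\nu$ with $g$ bounded and measurable. The same notation is used for $g$ with values in $\R^d$. Unless stated otherwise, $\M$ carries the $\tau$-topology.

\subsection{The Laplace limit}
For a probability measure $G$ with $G(W)<\infty$ let $\Psi(G)$ be the measure $W\,dG$. With $\re$ denoting relative entropy, the rate function of \cite{HN} is
\[
I(\nu)=\inf\{\re(G\mid\tF):G(W)<\infty,\ \Psi(G)=\nu\}.
\]
For bounded measurable $h:\M\to\R$ write $\calL_n(h)=n^{-1}\log\E e^{-nh(\nu_n)}$. We are concerned with the limit
\begin{equation}\label{eq:LP}
\lim_{n\to\infty}\calL_n(h)=-\inf_{\nu\in\M}\{h(\nu)+I(\nu)\}.
\end{equation}
Theorem 3.1 of \cite{HN} gives \eqref{eq:LP} for all bounded continuous measurable $h$ under two conditions. The first asks for a function $U\ge0$ with relatively compact level sets and $\int e^Ud\tF<\infty$. It always holds, by tightness of $\tF$, and will play no role. The second is
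\begin{equation}\tag{E}\label{eq:E}
\int e^{\alpha W}d\tF<\infty\quad\text{for all }\alpha>0 .
\end{equation}

\section{Laplace principles under sharp conditions}\label{sec:main}

Let $m(x)=\tF(\{x\})$, with the convention $0^{-s}=\infty$, and consider
\begin{equation}\tag{D}\label{eq:D}
\int_{\{W>0\}}m^{-s}\,d\tF<\infty\quad\text{for all }s\in(0,1).
\end{equation}
Equivalently, the restriction of $\tF$ to $\{W>0\}$ is purely atomic and its masses $m_k$ satisfy $\sum_km_k^\epsilon<\infty$ for every $\epsilon>0$. This places no restriction on the size of the weights.

\begin{theorem}[The exact condition]\label{thm:exact}
The following are equivalent.
\begin{enumerate}
\item[(a)] At least one of \eqref{eq:E} and \eqref{eq:D} holds.
\item[(b)] For every $A\in\calF_\M$,
\[
-\inf_{A^\circ}I\le\liminf_n\frac1n\log\Prob(\nu_n\in A)\le\limsup_n\frac1n\log\Prob(\nu_n\in A)\le-\inf_{\bar A}I .
\]
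\item[(c)] The limit \eqref{eq:LP} holds for every bounded continuous measurable $h$.
\item[(d)] Statement (c) holds with some function $J:\M\to[0,\infty]$ in place of $I$.
\end{enumerate}
If $W$ is locally bounded, they are also equivalent to (d) restricted to weakly continuous $h$.
\end{theorem}

\begin{remark}
The function $I$ is always convex and lower semicontinuous (Lemma \ref{lem:basic}). Its level sets are all compact exactly when \eqref{eq:E} holds, in line with \cite{Schied,WWW}. Sufficiency is shown in Section \ref{sec:pf-exact}. If \eqref{eq:E} fails, then $\tF(W\ge t)\ge e^{-ct}$ for some $c$ and arbitrarily large $t$. The measure $G=(1-1/t)\tF+t^{-1}\tF(\,\cdot\mid W\ge t)$ then has $\re(G\mid\tF)\le c$ and $\Psi(G)(W\ge t)\ge1$, so $\{I\le c\}$ is not compact, by Dini's theorem.
\end{remark}

Thus \eqref{eq:E} cannot be weakened at all when $\tF$ has no atoms, if every continuous $h$ is admitted. The obstruction comes from functionals that vary very rapidly at measures of large mass. We now quantify this.

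A \emph{gauge} is a continuous non-decreasing function $\psi:[0,\infty)\to[1,\infty)$. It determines a tolerance $\rho$ and a function $N$ on $[0,\infty)$ by
\[
\rho(r)=(1+r)e^{-\psi(r)},\qquad N\bigl(r\psi(r)\bigr)=\psi(r).
\]
The function $N$ is non-decreasing and $N(v)/v$ decreases to $0$. In particular $N$ is subadditive. Call a bounded function $\phi:\R^d\to\R$ \emph{$\psi$-regular} if for each $\epsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:regular}
|\phi(x)-\phi(y)|\le\epsilon\quad\text{whenever}\quad|x-y|\le\delta\rho(|x|\vee|y|).
\end{equation}
Let $\calC_\psi$ consist of the uniform limits of functionals $\nu\mapsto\phi(\nu(g))$, where $d\ge1$ is arbitrary, $g$ is a measurable map into the unit ball of $\R^d$, and $\phi$ is $\psi$-regular.

\begin{theorem}[Moments against regularity]\label{thm:scale}
For a gauge $\psi$ consider the statements
\begin{enumerate}
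\item[(a)] $\int e^{\alpha N(W)}d\tF<\infty$ for all $\alpha>0$;
\item[(b)] the limit \eqref{eq:LP} holds for every $h\in\calC_\psi$;
\item[(c)] $\int\min\{e^{\alpha N(W)},m^{-s}\}\,d\tF<\infty$ for all $\alpha>0$ and $s\in(0,1)$.
\end{enumerate}
Then {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. If $\tF$ has no atoms, all three are equivalent. If $\rho$ is non-decreasing, then {\rm(b)} and {\rm(c)} are equivalent for every $\tF$.
\end{theorem}

If $\psi(r)=o(\log r)$, then (a) follows from $F(f)<\infty$, so no assumption is needed. If $\psi(r)=1+r^\gamma$ with $\gamma>0$, then (a) asks for all exponential moments of $W^{\gamma/(1+\gamma)}$.

The central case is $\psi(r)=1+\log(1+r)$, for which $\rho$ is constant and $N(v)\sim\log v$. Here $\calC_\psi$ is the class of all bounded \emph{uniformly continuous} $h$. These are the bounded $h$ such that for each $\epsilon>0$ there are $\delta>0$ and a bounded measurable vector-valued $g$ with $|h(\nu)-h(\nu')|\le\epsilon$ whenever $|\nu(g)-\nu'(g)|\le\delta$. Indeed, for such $h$ the bounded Lipschitz function
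\[
\phi(x)=\|h\|_\infty\wedge\inf_\nu\{h(\nu)+2\|h\|_\infty|x-\nu(g)|/\delta\}
\]
satisfies $|\phi(\nu(g))-h(\nu)|\le\epsilon$ for all $\nu$.

\begin{corollary}\label{cor:uniform}
The limit \eqref{eq:LP} holds for every bounded uniformly continuous $h$ if and only if $\int\min\{W^p,m^{-s}\}\,d\tF<\infty$ for all $p\ge1$ and $s\in(0,1)$. In particular, it holds if $W$ has all polynomial moments.
\end{corollary}

The last theorem covers the remaining weights. Put
\[
p_*=\sup\Bigl\{p\ge1:\int W^pd\tF<\infty\Bigr\},\qquad \kappa_d=\frac{2p_*}{2p_*+(d-2)^+},
\]
with $\kappa_d=1$ if $p_*=\infty$.

\begin{theorem}[Finitely many moments]\label{thm:factor}
Let $h(\nu)=\phi(\nu(g))$, where $g:\calX\to\R^d$ is bounded and measurable and $\phi$ is bounded and uniformly continuous. Then
\[
-\inf_\M(h+I)\le\liminf_n\calL_n(h)\le\limsup_n\calL_n(h)\le-\inf_\M(h+\kappa_dI).
\]
If $\tF$ has no atoms and $\kappa_d<1$, then for every $\kappa>\kappa_d$ there are such $g$ and $\phi$ for which the last inequality is false with $\kappa$ in place of $\kappa_d$.
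\end{theorem}

For $d\le2$ the upper bound also follows from \cite{Mog}. For $d\ge3$ the optimality holds for each given atomless $\tF$ and each given $W$, not just for a specially chosen example.

\begin{remark}
Three refinements are not settled here: the exact condition in Theorem \ref{thm:scale} when $\tF$ has atoms and $\rho$ fails to be non-decreasing, the best factor in Theorem \ref{thm:factor} for a given $\tF$ with atoms, and the weak-topology version of Theorem \ref{thm:exact} when $W$ is not locally bounded.
\end{remark}

\section{Applications in performance analysis}\label{sec:applications}

\subsection{Error probabilities and sample size}
Suppose that $d$ integrals are estimated from the same sample, and let $A\subset\R^d$ be a Borel set of unacceptable outputs. Apply Theorem \ref{thm:factor} to $\phi=M\min\{1,\dist(\cdot,A)/\epsilon\}$ and let $M\to\infty$. For every $\epsilon>0$ this gives
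\[
\limsup_n\frac1n\log\Prob(\nu_n(g)\in A)\le-\kappa_d\inf\{I(\nu):\dist(\nu(g),A)<\epsilon\}.
\]
This is an upper bound with an enlarged set, as in the extended large deviation principle of Borovkov and Mogul'ski\u{\i} \cite{BM}. In \cite{HN} the sample size for a small error probability $\delta$ is estimated by $\log(1/\delta)$ divided by the rate. On the logarithmic scale, and up to the enlargement of $A$, heavy weights inflate this estimate by at most $1/\kappa_d$. For weights of finite variance and $d\ge2$ the factor is at most $(d+2)/4$.

\subsection{Examples}
In the first two examples $f\equiv1$.

\begin{example}[Gaussian shift]
Let $F$ and $\tF$ be normal with variance $1$ and means $0$ and $\theta\ne0$. Then $W(x)=e^{-\theta x+\theta^2/2}$ is continuous and lognormal. By Theorem \ref{thm:exact} the full Laplace principle fails, even in the weak topology. By Corollary \ref{cor:uniform}, \eqref{eq:LP} holds for every bounded uniformly continuous $h$. This includes bounded Lipschitz functions of the Kolmogorov distance $\sup_x|\nu((-\infty,x])-F((-\infty,x])|$, since by monotonicity that distance is approximated, uniformly in $\nu$, by a maximum over a finite grid containing $+\infty$.
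\end{example}

\begin{example}[A sampling tail that is too light]
Let $F$ and $\tF$ be exponential with rates $1$ and $\lambda>1$. Then $p_*=\lambda/(\lambda-1)$. For $d\ge3$ the worst-case inflation factor is exactly $1+(d-2)(\lambda-1)/(2\lambda)$.
\end{example}

\begin{example}[Discrete sampling]
A geometric or Poisson $\tF$ satisfies \eqref{eq:D}. The full large deviation principle therefore holds for every admissible $F$ and $f$, even if the weights have infinite variance.
\end{example}

\section{Proofs of the theorems}\label{sec:proofs}

The lower bound holds without assumptions. Each upper bound is obtained by covering the likely values of $\nu_n$ by few convex sets. Each counterexample uses a rare set cut into exponentially many pieces, which the test functional is able to tell apart.

\subsection{Variational formulas and the lower bound}
For bounded measurable $g$ put $\Lambda(g)=\log\int e^{Wg}d\tF\in(-\infty,\infty]$. We use the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE},
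\[
\re(G\mid\tF)=\sup_{u\text{ bounded}}\{G(u)-\log\tF(e^u)\}.
\]
By truncation, $G(u)\le\re(G\mid\tF)+\log\tF(e^u)$ also holds if $u\ge0$ or $u\in L^1(G)$. Part (c) of the next lemma is Csisz\'ar's argument \cite{Csiszar}; parts (a) and (b) are standard.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $I(\nu)=\sup_g\{\nu(g)-\Lambda(g)\}$ and $\Lambda(g)=\sup_\nu\{\nu(g)-I(\nu)\}$.
\item[(b)] The lower bound in Theorem \ref{thm:exact}(b) always holds. Consequently $\liminf_n\calL_n(h)\ge-\inf(h+I)$ for bounded continuous measurable $h$.
\item[(c)] If $E\in\sigma(X_1,\dots,X_n)$ has positive probability and $\nu_E=\E[\nu_n\mid E]$, then $\Prob(E)\le e^{-nI(\nu_E)}$. In particular, for closed convex $Q\subset\R^d$,
\begin{equation}\label{eq:convex}
\Prob(\nu_n(g)\in Q)\le\exp\bigl(-n\inf\{I(\nu):\nu(g)\in Q\}\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entropy inequality gives $\nu(g)\le I(\nu)+\Lambda(g)$. Taking $dG$ proportional to $e^{Wg}\ind_{\{W\le t\}}d\tF$ and letting $t\to\infty$ proves the second identity.

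For the first, suppose that the supremum $S$ is finite, and let $Z=\{W=0\}$. Multiples of $\ind_Z$ show that $\nu(Z)=0$. Define $dG_0=W^{-1}d\nu$ on $Z^c$. For bounded $u$ vanishing on $Z$, take $g=u/\max\{W,1/k\}$ and let $k\to\infty$. This shows first, with $u=\ind_{Z^c}$, that $G_0$ is finite, and then that $G_0(u)\le S+\log\tF(e^u)$. Multiples of $\ind_{Z^c}$ give $G_0(\calX)\le1$, with equality if $\tF(Z)=0$. Complete $G_0$ to a probability measure $G$ by adding a multiple of $\tF|_Z$. Then $\Psi(G)=\nu$. The inequality $G(u)\le S+\log\tF(e^u)$ holds for bounded $u$ constant on $Z$, and hence, by Jensen's inequality on $Z$, for all bounded $u$. Thus $\re(G\mid\tF)\le S$.

(b) Let $\Psi(G)\in A^\circ$, let $U\subset A$ be a basic neighborhood of $\Psi(G)$, and let $E=\{\nu_n\in U\}$. The law of large numbers gives $G^{\otimes n}(E)\to1$. Comparing the relative entropy with that of the indicator of $E$, we get
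\[
n\re(G\mid\tF)\ge-G^{\otimes n}(E)\log\Prob(E)-\log2 .
\]
This proves the bound for sets. For $h$, apply it to the sets $\{h<t\}$.

(c) Let $P$ be the law of $(X_1,\dots,X_n)$ given $E$, and $G$ the average of its marginals. Then $G\le\tF/\Prob(E)$, so $G(W)<\infty$, and $\Psi(G)=\nu_E$. Superadditivity and convexity of relative entropy give
\[
-\log\Prob(E)=\re(P\mid\tF^{\otimes n})\ge n\re(G\mid\tF).
\]
For $E=\{\nu_n(g)\in Q\}$ we have $\nu_E(g)\in Q$, which gives \eqref{eq:convex}.
\end{proof}

\begin{lemma}\label{lem:cut}
If $m\le\delta$ on a Borel set $A$, where $\delta>0$, then $A$ has a finite Borel partition into sets of $\tF$-measure at most $2\delta$, all but the last of measure at least $\delta$.
\end{lemma}

\begin{proof}
Identify $\calX$ with a Borel subset of $[0,1]$. From what remains of $A$, repeatedly remove the shortest closed initial segment of measure at least $\delta$.
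\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}\label{sec:pf-exact}
The implication (b)$\Rightarrow$(c) follows from Lemma \ref{lem:basic}(b) and the upper bound for the finitely many non-empty closed sets $\{k\epsilon\le h\le(k+1)\epsilon\}$, $k\in\mathbb Z$. The implication (c)$\Rightarrow$(d) is trivial.

\medskip\noindent\emph{Condition \eqref{eq:E} implies (b).}
This is essentially the known case \cite{HN,ES}; we include a proof. For $a\ge0$ the set $\{G:\re(G\mid\tF)\le a\}$ is $\tau$-compact \cite[Proposition 9.3.6]{DE}. On this set, for every $\alpha>0$,
\[
G(W\ind_{\{W>t\}})\le\frac1\alpha\Bigl(a+\log\int e^{\alpha W\ind_{\{W>t\}}}d\tF\Bigr),
\]
so the left side tends to $0$ uniformly as $t\to\infty$. Hence $\Psi$ is continuous there, and the image $K$ is compact. We have $I\le a$ on $K$ and $I\ge a$ off $K$. In particular, the closed level sets of $I$ are compact.

Let $a<\inf_{\bar A}I$. The compact set $K$ is disjoint from the closed set $\bar A$. So there is a bounded measurable $g:\calX\to\R^d$ with $|\nu(g)-\nu'(g)|>1$ for all $\nu\in A$ and $\nu'\in K$. By \eqref{eq:E} there is $R$ such that $\Prob(|\nu_n(g)|>R)\le e^{-an}$. Cover the ball of radius $R$ by finitely many closed cubes of diameter $1$. By \eqref{eq:convex}, each cube meeting $\{\nu(g):\nu\in A\}$ contains $\nu_n(g)$ with probability at most $e^{-an}$. This proves the upper bound.

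\medskip\noindent\emph{Condition \eqref{eq:D} implies (b).}
We use the method of types. Let $m_k$ be the masses of the atoms in $\{W>0\}$. We may assume that all $m_k<1$, since otherwise \eqref{eq:E} holds. Almost surely $\nu_n$ is determined by the numbers $n_k$ of sample points at these atoms. By \eqref{eq:D} with $s=1/2$, for some constant $C$ and all $L>0$,
\[
\Prob\Bigl(\sum_kn_k\log(1/m_k)>Ln\Bigr)\le C^ne^{-Ln/2}.
\]
For every $\epsilon>0$, the number of sequences $(n_k)$ with $\sum_kn_k\log(1/m_k)\le Ln$ is at most
\[
e^{\epsilon Ln}\sum_{(n_k)}\prod_km_k^{\epsilon n_k}=e^{\epsilon Ln}\prod_k(1-m_k^\epsilon)^{-1},
\]
and the product is finite. So there are $e^{o(n)}$ such sequences. By Lemma \ref{lem:basic}(c), a sequence producing the measure $\nu$ has probability at most $e^{-nI(\nu)}$. Summing over those with $\nu\in A$ and letting $L\to\infty$ proves the upper bound.

\medskip\noindent\emph{Statement (d) implies (a).}
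Suppose that both conditions fail. Since \eqref{eq:E} fails, there are $c>0$ and a non-decreasing sequence $t_n\to\infty$ such that, for large $n$,
\[
2\le t_n\le n,\qquad\tF(W\ge t_n)\ge e^{-ct_n}.
\]
Put $\varphi_n=\ind_{\{W\ge t_n\}}$. Since \eqref{eq:D} fails, there are $s\in(0,1)$ and $b_j\uparrow\infty$ with
\[
\tF(W>0,\ m\le e^{-b_j})>e^{-sb_j}.
\]
By Lemma \ref{lem:cut} and Lusin's theorem, this set contains finitely many disjoint compact sets $B_{j,l}$ on which $W$ is continuous, each of measure at most $2e^{-b_j}$, with total measure at least $e^{-sb_j}$. The functions $g_{j,l}=b_j\ind_{B_{j,l}}/W$ are bounded and non-negative, and $\Lambda(g_{j,l})\le\log3$.

Fix $a>0$ with $(1-s)a-2c>\log4$, and put $n_j=\lfloor b_j/a\rfloor$. Discard finitely many $j$ so that all $n_j$ are large. Define
\[
h_j(\nu)=\min\{1,(2\nu(\varphi_{n_j})-1)^+\}\cdot\min\{a,\max_l\nu(g_{j,l})\},\qquad h=-\sup_jh_j .
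\]
Since $\varphi_n\downarrow0$ pointwise, the open sets $\{\nu:\nu(\varphi_{n_k})<1/2\}$ cover $\M$. On the $k$th of them $h_j=0$ for all $j\ge k$. Thus $h$ is bounded, measurable and continuous.

The functionals $h^{(k)}=-\max_{j\le k}h_j$ satisfy
\[
\E e^{-nh^{(k)}(\nu_n)}\le\sum_{j\le k}\sum_le^{n\Lambda(g_{j,l})}\le C_k4^n .
\]
If (d) holds, it follows that $h^{(k)}+J\ge-\log4$ for every $k$. Hence $h+J\ge-\log4$, and (d) gives $\lim_n\calL_n(h)\le\log4$.

On the other hand, let $n=n_j$. Consider the event that $W(X_i)\ge t_n$ for all $i\le\lceil n/t_n\rceil$ and that $X_n\in\bigcup_lB_{j,l}$. Since $\lceil n/t_n\rceil$ is less than $n$ and at most $2n/t_n$, this event has probability at least $e^{-2cn-sb_j}$. On it $\nu_n(\varphi_n)\ge1$ and $\max_l\nu_n(g_{j,l})\ge b_j/n\ge a$, so $h(\nu_n)=-a$. Therefore
\[
\limsup_n\calL_n(h)\ge a-2c-sa>\log4,
\]
a contradiction.

\medskip\noindent\emph{The weak topology.}
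Let $W$ be locally bounded. A partition of unity gives a finite continuous $\bar W\ge W$. Replace $\varphi_n$ by $\min\{1,(\bar W-t_n+1)^+\}$. Extend $b_j/W$ from $B_{j,l}$ to a bounded continuous non-negative function on $\calX$, and multiply it by $(1-k\dist(\cdot,B_{j,l}))^+$. As $W$ is bounded near the compact set $B_{j,l}$, dominated convergence shows that for large $k$ the resulting function $g_{j,l}$ has $\Lambda(g_{j,l})\le\log4$. The preceding argument applies unchanged, and now $h$ and all $h^{(k)}$ are weakly continuous. \qed

\subsection{Upper bounds for regular functionals}
We prove that statement (b) of Theorem \ref{thm:scale} follows from (a), and from (c) when $\rho$ is non-decreasing. Since \eqref{eq:LP} is preserved by uniform limits, let $h(\nu)=\phi(\nu(g))$ with $|g|\le1$ and $\phi$ a $\psi$-regular function on $\R^d$. Fix $\epsilon>0$ and a corresponding $\delta\le1$ in \eqref{eq:regular}. Call a closed convex set a \emph{cell} if $\phi$ oscillates by at most $\epsilon$ on it. By \eqref{eq:convex}, every cell $Q$ satisfies
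\[
\E\bigl[e^{-nh(\nu_n)};\ \nu_n(g)\in Q\bigr]\le e^{n\epsilon-n\inf(h+I)}.
\]
It is therefore enough to prove the following for all $M>0$ and $\eta\in(0,1)$:
\begin{itemize}
\item[$(*)$] there are at most $e^{d\eta n+o(n)}$ cells whose union contains $\nu_n(g)$ except with probability at most $e^{-Mn+o(n)}$.
\end{itemize}

The closed ball $B(0,R)$ is covered by at most
\begin{equation}\label{eq:cover}
C\log(2+R)\,e^{d\psi(R)}
\end{equation}
cells, with $C$ independent of $R$. To see this, cover each shell $\{2^k\le1+|x|<2^{k+1}\}$ that meets the ball by cubes of diameter $\delta2^{k-1}e^{-\psi(R)}$, and intersect them with $B(0,R)$. Also, by Markov's inequality,
\begin{equation}\label{eq:markov}
\Prob(|\nu_n(g)|>e^{Mn})\le F(f)e^{-Mn}.
\end{equation}
This proves $(*)$ when $\psi$ is bounded. Otherwise, for large $n$, choose $r_n$ with $\psi(r_n)=\eta n$. Note that $v>nr_n$ implies $N(v)\ge N(r_n\psi(r_n))=\eta n$.

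\medskip\noindent\emph{Assume (a).}
Write $W_i=W(X_i)$. If $|\nu_n(g)|>r_n$, then $\sum_iW_i>nr_n$. So for any $K>0$, by subadditivity,
\[
\eta n\le N\Bigl(\sum_iW_i\Bigr)\le N(nK)+\sum_iN(W_i)\ind_{\{W_i>K\}} .
\]
Take $\alpha=2(M+1)/\eta$, and $K$ so large that $\int e^{\alpha N(W)\ind_{\{W>K\}}}d\tF\le2$. Since $N(nK)=o(n)$, Chernoff's bound gives $\Prob(|\nu_n(g)|>r_n)\le2^ne^{-\alpha\eta n/2}\le e^{-Mn}$ for large $n$. Now \eqref{eq:markov} and \eqref{eq:cover} with $R=\min\{r_n,e^{Mn}\}$ give $(*)$.

\medskip\noindent\emph{Assume (c), with $\rho$ non-decreasing.}
Then
\[
\psi(r')-\psi(r)\le\log\frac{1+r'}{1+r}\qquad(r'\ge r).
\]
Put $v=nr_n$. It follows that $r_n\ge e^{\eta n}/C$ and $\psi(3v)\le\eta n+\log(3n)$. Let $D=\{W>v\}$, so that $n\tF(D)\le F(f)/r_n$. With $k=\lceil M/\eta\rceil$, the probability that at least $k$ sample points fall in $D$ is at most $(n\tF(D))^k=O(e^{-Mn})$.

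Let $A=\{x\in D:m(x)\ge e^{-2Mn}\}$. For $s\in[1/2,1)$ consider the integrable function $V_s=\min\{e^{2MN(W)/\eta},m^{-s}\}$. On $D\setminus A$ we have $V_s\ge e^{Mn}$, so the sample meets $D\setminus A$ with probability $O(ne^{-Mn})$. On $A$ we have $V_s=m^{-s}$, so
\[
\#A=\int_Am^{-1}d\tF\le e^{2(1-s)Mn}\int V_s\,d\tF .
\]
As $s$ can be taken close to $1$, we get $1+\#A=e^{o(n)}$.

The sample points outside $D$ contribute a vector of norm at most $v$ to $\nu_n(g)$. Outside the two exceptional events, $\nu_n(g)$ therefore lies in one of at most $(1+\#A)^k=e^{o(n)}$ deterministic balls $B(z,v)$. Those with $|z|\le2v$ lie in $B(0,3v)$, and are handled by \eqref{eq:markov} and \eqref{eq:cover} with $R=\min\{3v,e^{Mn}\}$. If $|z|>2v$, then $\rho(|x|)\ge\rho(v)$ on $B(z,v)$. Such a ball is covered by $C(1+v/\rho(v))^d=O(e^{d\psi(v)})$ cells. This proves $(*)$. \qed

\subsection{The upper bound with finitely many moments}
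The next lemma is the polytope approximation of \cite{BI,Dudley}.

\begin{lemma}\label{lem:polytope}
Let $D\subset B(0,L)\subset\R^k$ be non-empty, compact and convex, and let $0<\eta\le1$. There is a set $V\subset D$ of at most $C(k,L)\eta^{-(k-1)/2}$ points such that $\max_{v\in V}v\cdot x\ge\max_{\theta\in D}\theta\cdot x-\eta|x|$ for all $x$.
\end{lemma}

\begin{proof}
Let $\pi$ be the nearest-point map onto $D$, and let $\delta=(L\eta/2)^{1/2}$. Let $V$ be the image under $\pi$ of a minimal $\delta$-net of the sphere of radius $2L$. Given a unit vector $x$, let $\theta$ maximize $\theta\cdot x$ on $D$. Choose $t\ge L$ with $z=\theta+tx$ on the sphere; then $\pi(z)=\theta$. Let $z'$ be a net point within $\delta$ of $z$, and $v=\pi(z')$. Then $|v-\theta|\le\delta$ and $(z'-v)\cdot(\theta-v)\le0$. Hence
\[
t\,x\cdot(\theta-v)\le\bigl((z-\theta)-(z'-v)\bigr)\cdot(\theta-v)\le2\delta^2=L\eta.\qedhere
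\]
\end{proof}

We now prove the upper bound of Theorem \ref{thm:factor}. Adding a dummy coordinate if necessary, assume $d\ge2$. By uniform approximation, assume that $\phi$ is $\kappa_dL$-Lipschitz for some $L>0$. Put $Y=W(X_1)g(X_1)$ and $\lambda(\theta)=\log\E e^{\theta\cdot Y}$, and define
\[
J(x)=\inf_\nu\{I(\nu)+L|x-\nu(g)|\}.
\]
This is a finite convex function. By Lemma \ref{lem:basic}(a), its conjugate equals $\lambda$ on $B(0,L)$ and is infinite elsewhere. Hence
\[
J(x)=\sup_{|\theta|\le L}\{\theta\cdot x-\lambda(\theta)\}.
\]

\begin{lemma}\label{lem:halfspaces}
Let $a>0$ and $\epsilon\in(0,1/2)$. There is a constant $C$ such that, for every $R\ge1$, the set $\{x:|x|\le R,\ J(x)>a\}$ is covered by at most $CR^{(d-2)/2}\log(2R)$ half-spaces of the form
\[
\{x:v\cdot x-\lambda(v)\ge(1-\epsilon)a-2\epsilon\}.
\]
\end{lemma}

\begin{proof}
Let $x$ be in the set, and choose $|\theta|\le L$ with $\theta\cdot x-\lambda(\theta)>a$.

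We first arrange that $\lambda(\theta)$ is bounded. Put $c=a+2$, and fix $T\ge2$ with $\Prob(L|Y|>T)\le e^{-2c}$. Suppose that $\theta\cdot x>cT$, and put $t=c/(\theta\cdot x)<1/T$. By H\"older's inequality and $\lambda(\theta)<\theta\cdot x$,
\[
\E e^{t\theta\cdot Y}\le e^{tT}+e^{t\lambda(\theta)}\Prob(L|Y|>T)^{1-t}\le e+1<e^2 .
\]
Thus $t\theta\cdot x-\lambda(t\theta)>a$ and $t\theta\cdot x=c$. So we may always assume that $\theta\cdot x\le cT$, and hence that $\lambda(\theta)\le cT$. Jensen's inequality gives $\lambda(\theta)\ge-|\theta|\E|Y|$, so that $|\theta|\ge a/(R+\E|Y|)$.

Next we reduce the dimension by one. Multiply $\theta$ by a factor $t\in(1-\epsilon,1]$ so that its largest coordinate in absolute value becomes $\pm(1-\epsilon)^k$ with $k\in\mathbb Z$. Since $\lambda(t\theta)\le t\lambda(\theta)$, the new vector, again called $\theta$, satisfies
\[
\theta\cdot x-\lambda(\theta)>(1-\epsilon)a,\qquad-L\E|Y|\le\lambda(\theta)\le cT .
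\]
Let $b\in\epsilon\mathbb Z$ satisfy $\lambda(\theta)\le b<\lambda(\theta)+\epsilon$. Then $\theta$ belongs to a set
\[
D=\{\vartheta:|\vartheta|\le L,\ \vartheta_i=\pm(1-\epsilon)^k,\ \lambda(\vartheta)\le b\},
\]
with a fixed choice of sign. There are $O(\log2R)$ possible values of $k$, and boundedly many of $i$, $b$ and the sign.

Each $D$ is convex, is compact by Fatou's lemma, and lies in an affine space of dimension $d-1$. Lemma \ref{lem:polytope} with $\eta=\epsilon/R$ gives $O(R^{(d-2)/2})$ points of $D$, chosen independently of $x$. One of them, $v$, has $v\cdot x\ge\theta\cdot x-\epsilon$. Since $\lambda(v)\le b<\lambda(\theta)+\epsilon$, the point $x$ lies in the half-space of $v$.
\end{proof}

Let $p\ge1$ be such that $\int W^pd\tF<\infty$. By Jensen's inequality $\E|\nu_n(g)|^p\le\E|Y|^p$. Lemma \ref{lem:halfspaces} and Chernoff's bound therefore give
\[
\Prob\bigl(J(\nu_n(g))>a\bigr)\le CR^{(d-2)/2}\log(2R)\,e^{-n((1-\epsilon)a-2\epsilon)}+R^{-p}\E|Y|^p .
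\]
Take $R=\exp\{2an/(2p+d-2)\}$, and let $\epsilon\to0$ and $p\to p_*$. This yields
\[
\limsup_n\frac1n\log\Prob\bigl(J(\nu_n(g))>a\bigr)\le-\kappa_da\qquad(a>0).
\]
Dividing $[0,a_0]$ into short intervals, we deduce that for every $a_0\ge0$,
\begin{equation}\label{eq:subexp}
\E\exp\bigl(n\kappa_d\min\{J(\nu_n(g)),a_0\}\bigr)=e^{o(n)}.
\end{equation}
Let $\gamma=\inf(h+\kappa_dI)$, and note that $\gamma\le\|\phi\|_\infty$ because $I(\Psi(\tF))=0$. The Lipschitz property gives $\phi+\kappa_dJ\ge\gamma$. With $a_0=2\|\phi\|_\infty/\kappa_d$ it follows that $-\phi\le-\gamma+\kappa_d\min\{J,a_0\}$. Now \eqref{eq:subexp} gives $\limsup_n\calL_n(h)\le-\gamma$. \qed

\subsection{Optimality}
One construction proves the remaining parts of Theorems \ref{thm:scale} and \ref{thm:factor}.

\begin{proposition}\label{prop:counter}
Let $\psi$ be a gauge, $d\ge3$, $0<s<\kappa\le1$ and $\beta>2(1-s)/(d-2)$. Suppose that the sets $A(b)=\{N(W)\ge\beta b,\ m\le e^{-b}\}$ satisfy $\tF(A(b))\ge e^{-sb}$ for arbitrarily large $b$. Then there are a measurable $g:\calX\to\R^d$ with $|g|\le1$ and a $\psi$-regular $\phi$ such that $h(\nu)=\phi(\nu(g))$ satisfies
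\[
\limsup_n\calL_n(h)>-\inf(h+\kappa I).
\]
\end{proposition}

\begin{proof}
\emph{Choice of scales.} Fix $a\ge3/\beta$ with $(\kappa-s)a>\log6$, and fix disjoint non-empty open caps $O_1,O_2,\dots$ of the unit sphere in $\R^{d-1}$. The sets $A(b)$ decrease to the empty set. Choose $b_j\uparrow\infty$ inductively, with $b_1\ge a$ and $\beta b_1>\psi(1)$, such that
\[
\tF(A(b_j))\ge e^{-sb_j},\qquad\tF(A(b_1))\le\tfrac12,\qquad\tF(A(b_{j+1}))\le\tfrac12e^{-sb_j}.
\]
Put $\Delta_j=e^{-\beta b_j/2}$ and $\ell_j=\lceil e^{(1-s)b_j}\rceil$. Since $\beta(d-2)/2>1-s$, we may also take $b_j$ so large that $O_j$ contains $\ell_j$ points $\xi_{j,l}$ at distance at least $\Delta_j$ from each other and from the complement of $O_j$ in the sphere.

Apply Lemma \ref{lem:cut} to $A(b_j)\setminus A(b_{j+1})$ with $\delta=e^{-b_j}$. Keep the first $\ell_j$ pieces, or all of them if there are fewer. This gives disjoint sets $B_{j,l}$ with
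\[
\tF(B_{j,l})\le2e^{-b_j},\qquad\tF\Bigl(\bigcup_lB_{j,l}\Bigr)\ge\tfrac12e^{-sb_j}.
\]
The hypothesis forces $\psi$ to be unbounded. Let $r_j>1$ be the least solution of $\psi(r_j)=\beta b_j$, and let $n_j=\lfloor b_j/a\rfloor$. On $A(b_j)$ we have $W\ge r_j\psi(r_j)\ge3n_jr_j$.

\smallskip\noindent\emph{The functional.} Set
\[
y_{j,l}=2r_j(1,\xi_{j,l}),\qquad\theta_{j,l}=\frac{a}{r_j\Delta_j^2}\Bigl(\frac{\Delta_j^2}2-1,\ \xi_{j,l}\Bigr).
\]
Let $g=n_jy_{j,l}/W$ on $B_{j,l}$, and $g=0$ elsewhere. Then $|g|\le1$. For unit vectors $\xi,\xi'$ we have $\xi\cdot\xi'-1=-|\xi-\xi'|^2/2$. Hence $\theta_{j,l}\cdot y_{j,l}=a$, while $\theta_{j,l}\cdot y_{j',l'}\le0$ for $(j',l')\ne(j,l)$. Consequently
\begin{equation}\label{eq:log3}
\Lambda(\theta_{j,l}\cdot g)\le\log(1+2e^{-b_j}e^{an_j})\le\log3 .
\end{equation}
Let $\chi:\R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[2,3]$ and to $0$ outside $(1,4)$. Define
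\[
\phi_{j,l}(x)=\chi(|x|/r_j)\min\{a,(\theta_{j,l}\cdot x)^+\},\qquad\phi=-\sup_{j,l}\phi_{j,l}.
\]

We check that $\phi$ is $\psi$-regular. Since $\Delta_j^{-2}=e^{\psi(r_j)}$, the function $\phi_{j,l}$ has Lipschitz constant at most $3ae^{\psi(r_j)}/r_j$. Let $r=|x|\vee|y|$ and $|x-y|\le\delta\rho(r)$ with $\delta\le1/4$. If $\phi_{j,l}(x)\ne\phi_{j,l}(y)$, then one of $|x|,|y|$ lies in $(r_j,4r_j)$. Thus $r>r_j>1$, so $|x-y|\le r/2$, and therefore $r\le8r_j$. It follows that $|x-y|\le9\delta r_je^{-\psi(r_j)}$, and so $|\phi_{j,l}(x)-\phi_{j,l}(y)|\le27a\delta$. Taking suprema gives $|\phi(x)-\phi(y)|\le27a\delta$.

\smallskip\noindent\emph{Comparison of the two sides.} By \eqref{eq:log3} and Lemma \ref{lem:basic}(a),
\[
-h\le\min\{a,I+\log3\}\le(1-\kappa)a+\kappa I+\log3 .
\]
Hence $-\inf(h+\kappa I)\le(1-\kappa)a+\log3$. Now let $n=n_j$. The event that $X_1\in\bigcup_lB_{j,l}$ and $X_2,\dots,X_n\notin A(b_1)$ has probability at least $2^{-n}e^{-sb_j}$. On it $\nu_n(g)=y_{j,l}$ for some $l$, and so $h(\nu_n)=-a$. Thus
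\[
\limsup_n\calL_n(h)\ge(1-s)a-\log2>(1-\kappa)a+\log3.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:scale}]
Suppose that (c) fails for some $\alpha$ and $s_0\in(0,1)$. Then $V=\min\{\alpha N(W),s_0\log(1/m)\}$ has $\int e^Vd\tF=\infty$. For every $s\in(s_0,1)$ it follows that $\tF(V\ge s_0b)\ge e^{-sb}$ for arbitrarily large $b$. Put $\beta=s_0/\alpha$, so that $\{V\ge s_0b\}=A(b)$, and choose $s$ with $2(1-s)<\beta$. Proposition \ref{prop:counter} with $d=3$ and $\kappa=1$ shows that (b) fails. Finally, if $\tF$ has no atoms, then $m=0$ and (c) is the same as (a).
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:factor}]
The lower bound is Lemma \ref{lem:basic}(b). For optimality let $\tF$ have no atoms and let $\kappa_d<1$. Since $\inf(h+\kappa I)$ increases with $\kappa$, we may assume $\kappa_d<\kappa\le1$. Choose $s\in(\kappa_d,\kappa)$, and then $q>p_*$ with $s>2q/(2q+d-2)$. This allows us to choose $\beta$ with
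\[
\frac{2(1-s)}{d-2}<\beta<\frac sq .
\]
Since $q>p_*$, there are arbitrarily large $R$ with $\tF(W\ge R)\ge R^{-q}$. Take $\psi(r)=1+\log(1+r)$ and $b=(q/s)\log R$. As $N(R)\sim\log R$, for large such $R$ we have $N(R)\ge\beta b$, and hence $\tF(A(b))\ge R^{-q}=e^{-sb}$. Proposition \ref{prop:counter} applies. For this gauge, $\psi$-regularity is uniform continuity.
\end{proof}

\end{document}
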